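# Which numerical boundary procedures keep the perfectly matched layer stable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duru proved that one summation-by-parts approximation of the perfectly matched layer (PML) for the two-dimensional Maxwell equations has no growing modes when the damping is constant. We determine all boundary conditions and penalties in his family for which this holds for every summation-by-parts operator, both for constant and for variable damping. For variable damping, the penalties must be dissipative, those terminating the layer must be dual consistent, and the wall penalty must enter the auxiliary equation with weight exactly one. The stable schemes satisfy estimates independent of the mesh and the damping. We also show that the theory does not extend to three dimensions: in a rectangular waveguide with absorbing walls, the continuous PML can have exponentially growing solutions.

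## 1. Introduction

A scheme that is stable for Maxwell's equations may develop late-time growth once a PML [4] is added. Duru [7] traced such growth to the boundary procedure. He used summation-by-parts (SBP) operators with simultaneous approximation terms (SAT), and added the wall penalty to the auxiliary equation with a weight $\theta$. For $\theta=1$, characteristic boundary conditions and one choice of penalties, he excluded growing modes at constant damping. For variable damping $\sigma$ his estimate allows growth like $e^{t\max\sigma}$. Instability for $\theta=0$ was observed numerically but not proved.

The procedure has since been extended to discontinuous Galerkin methods with elementwise constant damping [8]; see the review [9]. The finite element analysis in [13] gives algebraic bounds for constant damping and exponential bounds for variable damping. At the continuous level, Bécache and Kachanovska [2] proved stability in scalar waveguides for every bounded nonnegative damping. Halpern and Rauch [10] proved well-posedness for Maxwell's equations in a box with absorbing boundary conditions. These results give sufficient conditions, and do not decide which boundary procedures are admissible.

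Our first objective is to decide this. The scheme of [7] has two reflection coefficients, four penalties and the weight $\theta$. Theorem 5.1 gives necessary and sufficient conditions on these seven parameters for the absence of growing modes, once for constant and once for variable damping. The two answers differ. Both contain the constant coefficient theorem of [7] for this scheme as a special case. As in [7], stability is required for all diagonal-norm SBP operators, so a single fixed operator may tolerate more parameters. For the classical sixth-order operator we prove separately that $\theta=0$ is unstable (Proposition 3.1).

Our second objective is to decide whether a suitable boundary procedure also works for the full Maxwell system. Theorem 4.1 shows that for absorbing walls the answer is in general no.

We borrow two known ideas. Backward waves destabilize a PML [1, 12], and Theorem 4.1 finds an evanescent wave of this kind in an empty waveguide. The last step of Appendix B combines lacunary spectra with triangular truncation, in the manner of McIntosh and Yagi [14].

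Sections 2 and 3 introduce the scheme. Section 4 treats the continuous three-dimensional problem, and Section 5 contains the main theorem. The longer proofs are in the appendices.

## 2. Preliminary

### 2.1. Maxwell's equations in a rectangle

With $(u,v,w)=(E_z,H_y,-H_x)$, the equations of [7] are
$$u_t+v_x+w_y=0,\qquad v_t+u_x=0,\qquad w_t+u_y=0 .$$
For reflection coefficients $R_j\in[-1,1]$, $j=x,y$, put $p_j=(1-R_j)/2$ and $q_j=(1+R_j)/2$. We impose $p_xu\mp q_xv=0$ on the right and left edges, and $p_yu\mp q_yw=0$ on the upper and lower edges.

### 2.2. The SBP–SAT approximation

An *SBP operator* is a real matrix $D=P^{-1}Q$, with $P$ positive diagonal and $Q+Q^T=E_R-E_L$. Here $E_R$ and $E_L$ select the two end nodes. Norms and adjoints refer to $P$, and we suppress Kronecker products with identity matrices. Set
$$J=P^{-1}(E_R-E_L)=D+D^*,\qquad B=P^{-1}(E_R+E_L).$$
With penalties $\alpha,\beta$, one coordinate direction contributes the operator
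$$\mathcal A(\alpha,\beta)=\begin{pmatrix}\alpha pB& D-\alpha qJ\\ D-\beta pJ&\beta qB\end{pmatrix}.$$
The penalties are real, but the analysis also needs complex $\alpha$. Put $c=1-\alpha q-\beta p$. Summation by parts gives
$$\operatorname{Re}\langle\mathcal A(u,v),(u,v)\rangle=\sum_\pm\Big(p\operatorname{Re}\alpha\,|u_\pm|^2+q\beta|v_\pm|^2\pm\operatorname{Re}(c\,v_\pm\bar u_\pm)\Big),$$
where $\pm$ labels the end values. We call $(\alpha,\beta)$ *dissipative* if this form is nonnegative, that is, if
$$p\operatorname{Re}\alpha\ge0,\qquad q\beta\ge0,\qquad |c|^2\le4pq\beta\operatorname{Re}\alpha. \tag{2.1}$$
We call a real pair *dual consistent* if $c=0$. This says that the boundary terms of $\mathcal A^*$ vanish on the dual boundary conditions $pu\pm qv=0$; compare [3, 11]. Equivalently,
$$D-\alpha qJ=-(D-\beta pJ)^*. \tag{2.2}$$

## 3. Termination of the domain by a PML

### 3.1. The discrete modal PML

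Let $\sigma\ge0$ be a diagonal matrix on the $x$-grid. The scheme of [7, §5.1], with a source $f$ added, is
$$\begin{aligned}
\dot u&=-D_xv-D_yw-\sigma u+\varphi-\alpha_x(p_xB_xu-q_xJ_xv)-\mathrm{SAT}_y+f,\\
\dot v&=-D_xu-\sigma v+\beta_x(p_xJ_xu-q_xB_xv),\\
\dot w&=-D_yu+\beta_y(p_yJ_yu-q_yB_yw),\\
\dot\varphi&=-\sigma(D_yw+\theta\,\mathrm{SAT}_y),\qquad \mathrm{SAT}_y=\alpha_y(p_yB_yu-q_yJ_yw).
\end{aligned}\tag{3.1}$$
Our $\varphi,\beta_x,\beta_y$ are called $H_x^*,\theta_x,\theta_y$ in [7]. A *growing mode* is a nonzero solution with $f=0$ that is proportional to $e^{st}$ with $\operatorname{Re}s>0$.

Put $S=1+\sigma/s$ and $\rho=(s+\theta\sigma)/(s+\sigma)$. Taking the Laplace transform and eliminating $\varphi$ gives
$$\begin{aligned}
(s+\sigma)\hat u+[\mathcal A_x(\alpha_x,\beta_x)(\hat u,\hat v)]_1+S[\mathcal A_y(\rho\alpha_y,\beta_y)(\hat u,\hat w)]_1&=\hat f,\\
(s+\sigma)\hat v+[\mathcal A_x(\alpha_x,\beta_x)(\hat u,\hat v)]_2&=0,\\
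s\hat w+[\mathcal A_y(\rho\alpha_y,\beta_y)(\hat u,\hat w)]_2&=0 .
\end{aligned}\tag{3.2}$$
Thus the layer replaces the wall penalty $\alpha_y$ by $\rho\alpha_y$. If $\beta_jq_j\ge0$, we can also eliminate $\hat v$ and $\hat w$:
$$\big[S(s+Y_y)+Y_x\big]\hat u=\hat f, \tag{3.3}$$
where
$$\begin{aligned}
Y_x&=\alpha_xp_xB_x-(D_x-\alpha_xq_xJ_x)(s+\sigma+\beta_xq_xB_x)^{-1}(D_x-\beta_xp_xJ_x),\\
Y_y&=\rho\alpha_yp_yB_y-(D_y-\rho\alpha_yq_yJ_y)(s+\beta_yq_yB_y)^{-1}(D_y-\beta_yp_yJ_y).
\end{aligned}$$

### 3.2. An instructive example

The following result applies to the sixth-order operator used in [7], whose boundary closure has order three.

**Proposition 3.1.** *Let $\theta=0$, $R_j>-1$, $\alpha_j=1/q_j$ and $\beta_j=0$, and let $\sigma>0$ be constant. Fix an SBP operator $D_y$ that is exact for cubics. Assume that the reflection $y\mapsto-y$ preserves its grid and norm and anticommutes with $D_y$. Let $D_x$ be SBP operators on $N$ nodes with end weights $O(1/N)$. Then (3.1) has a growing mode for all large $N$.*

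*Proof.* Put $\gamma_j=p_j/q_j$ and omit the index $y$. Equation (3.3) with $\hat f=0$ becomes $(s^2T(s)+sY_y)\hat u=0$, where
$$T(s)=I+\frac{\gamma_xB_x}{s+\sigma}+\frac{D_x^*D_x}{(s+\sigma)^2},\qquad sY_y=-D^2+\frac{s}{s+\sigma}(JD+s\gamma B).$$
Restrict to vectors that are odd in $y$. There $JD+s\gamma B$ has rank at most one, so
$$(s+\sigma)\det(\zeta+sY_y)=\sigma\det(\zeta-D^2)+s\det(\zeta+D^*D+s\gamma B).$$

Let $n_0$ be the dimension of the odd null space of $D$. Its elements vanish at the end nodes, because $\langle Du,1\rangle=u_+-u_-$. So the last determinant equals $\zeta^{n_0}\psi(\zeta,s)$, with $\psi(0,0)>0$. The generalized null space of $D^2$ also contains $y$ and $y^3$. Hence $\det(\zeta-D^2)$ vanishes at zero to order $n_0+k$, with $k\ge2$. By the implicit function theorem, $\det(\zeta+sY_y)=0$ along a curve $s=a\zeta^k(1+O(\zeta))$, with $a\ne0$ real.

Now solve $\zeta=s^2\lambda$ along this curve, for large $\lambda$ with $|\arg\lambda|\le1/2$. We obtain holomorphic branches
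$$s(\lambda)=a'\omega\lambda^{-k/(2k-1)}(1+o(1)),$$
where $a'\neq0$ is real and $\omega$ is any root of $\omega^{2k-1}=1$. Choose $\omega$ with $|\arg(a'\omega)|\le\pi/3$. Then $\operatorname{Re}s(\lambda)>0$, and it remains to solve $\det(\lambda-T(s(\lambda)))=0$.

The matrix $T(0)$ is self-adjoint. Its largest eigenvalue satisfies $M\gtrsim N^2$, since the last diagonal entry of $D_x$ is the reciprocal of twice the end weight. Choose $\xi\in[M/2,M]$ at distance at least $M/(4N+4)$ from the spectrum of $T(0)$. On the rectangle $\xi\le\operatorname{Re}\lambda\le2M$, $|\operatorname{Im}\lambda|\le M/4$, we have
$$\|T(s(\lambda))-T(0)\|=O(M|s(\lambda)|)=o(M/N).$$
By the argument principle, $\det(\lambda-T(s(\lambda)))$ has as many zeros in the rectangle as $\det(\lambda-T(0))$. The latter vanishes at $M$. ∎

## 4. Continuous analysis in three dimensions

Let $\Omega=(0,a)\times(0,b)$, and consider the waveguide $(0,\ell)\times\Omega$ with axis $x$. The PML modes satisfy
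$$sE=\operatorname{curl}_sH,\qquad sH=-\operatorname{curl}_sE, \tag{4.1}$$
where $\operatorname{curl}_s$ has $S^{-1}\partial_x$ in place of $\partial_x$. The ends $x=0,\ell$ are perfect conductors. On the side walls, with outer normal $n$, we impose
$$\gamma E_{\rm tan}=H\times n,\qquad 0<\gamma<\infty. \tag{4.2}$$
This is the wall condition with $|R|<1$, and $\gamma=1$ is the characteristic condition. Without damping, the energy does not increase.

**Theorem 4.1.** *Let $0\le\sigma\in L^\infty(0,\ell)$ have mean value $\bar\sigma>0$.*

*(a) For every $a,b,\gamma$ there is a finite $\sigma_*$ such that, if $\bar\sigma>\sigma_*$, then (4.1)–(4.2) has nonzero finite-energy solutions for infinitely many $s$ with $\operatorname{Re}s>0$.*

*(b) For every fixed $\sigma,\ell,b,\gamma$, the same conclusion holds for an open dense set of widths $a$.*

The proof is in Appendix C. A scheme that converges to such a solution on bounded time intervals cannot obey a mesh-independent bound that is polynomial in time. Hence no choice of penalties removes this instability.

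## 5. Discrete stability analysis

We return to (3.1) and consider three conditions.

- **(X)** The pair $(\alpha_x,\beta_x)$ is dissipative and dual consistent.
- **(Y)** The pair $(\alpha_y,\beta_y)$ is dissipative.
- **(Y$_\theta$)** The pair $(\theta\alpha_y,\beta_y)$ is dissipative.

**Theorem 5.1.** *Fix $R_x,R_y\in[-1,1]$ and real $\alpha_x,\beta_x,\alpha_y,\beta_y,\theta$.*

*(a) The scheme (3.1) has no growing mode for any SBP operators and any constant $\sigma\ge0$ if and only if (X), (Y) and (Y$_\theta$) hold.*

*(b) It has no growing mode for any SBP operators and any diagonal $\sigma\ge0$ if and only if (X) and (Y) hold and $(\theta-1)\alpha_y=0$.*

*For every $r\ge1$, both equivalences remain true when only operators on uniform grids that are exact for polynomials of degree $r$ are admitted. In the stable cases, with $\eta=\operatorname{Re}s>0$,*
$$\|\hat u\|\le\frac{\|\hat f\|}{\eta},\qquad\|\hat v\|\le\frac{\|\hat f\|}{\eta},\qquad\|\hat w\|\le\frac{|s|^{1/2}}{\eta^{3/2}}\|\hat f\|. \tag{5.1}$$

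For zero initial data, causality and Plancherel's identity with $\eta=1/T$ give
$$\|E_z\|_{L^2(0,T)}\le eT\,\|f\|_{L^2(0,T)}\qquad\text{for all }T>0 .$$
The constant does not depend on the mesh, the order of accuracy or the damping.

*Proof of sufficiency and of (5.1).* Fix $s$ with $\eta>0$.

*The walls.* In case (b) we have $\rho\alpha_y=\alpha_y$. In case (a), $\rho$ is a scalar in the closed disc with diameter $[1,\theta]$, because $|\sigma/(s+\sigma)-\frac12|\le\frac12$. For fixed $\beta$, each inequality in (2.1) confines $\alpha$ to the whole plane, the empty set, or a closed disc or half-plane symmetric about the real axis. Such a set contains every disc whose diameter is a real segment in the set. So $(\rho\alpha_y,\beta_y)$ is dissipative in both cases.

The matrix $\mathcal Z=s+Y_y$ therefore acts in $y$ only. If $w$ is determined from $u$ by the last equation of (3.2), then
$$\operatorname{Re}\langle\mathcal Zu,u\rangle\ge\eta\big(\|u\|^2+\|w\|^2\big). \tag{5.2}$$

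*The layer.* Put $C=D_x-\beta_xp_xJ_x$ and $\tau=\sigma+\beta_xq_xB_x\ge0$. Let $u$ be a unit vector on the $x$-grid, and let $v=-(s+\tau)^{-1}Cu$. By (X) and (2.2),
$$\langle Y_xu,u\rangle=\bar s\|v\|^2+\langle\tau v,v\rangle+\alpha_xp_x\langle B_xu,u\rangle,\qquad \langle Su,u\rangle=1+\langle\sigma u,u\rangle/s .$$
Both numbers lie in the cone spanned by $1$ and $\bar s$. Their moduli are at least $|s|\|v\|^2$ and $1$, respectively. The quotient $\lambda=\langle Y_xu,u\rangle/\langle Su,u\rangle$ thus lies in the sector $|\arg\lambda|\le|\arg s|$. For $\operatorname{Re}z\ge\eta$ it follows that
$$|z+\lambda|\ge\eta,\qquad |z+\lambda|\ge\frac{\eta}{|s|}\max(|z|,|\lambda|).$$
Since $\|(zS+Y_x)u\|\ge|\langle Su,u\rangle|\,|z+\lambda|$, this norm is at least each of $\eta$, $\eta|z|/|s|$ and $\eta\|v\|^2$. The first and third bounds together show that it is at least $\eta\|v\|$. So $F(z)=(zS+Y_x)^{-1}$ exists for $\operatorname{Re}z\ge\eta$, and
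$$\|F(z)\|\le1/\eta,\qquad\|(s+\tau)^{-1}CF(z)\|\le1/\eta,\qquad\|zF(z)\|\le|s|/\eta. \tag{5.3}$$

*Conclusion.* We use the matrix form of von Neumann's inequality [15, Chapter 3], transferred to a half-plane. It states that if $\operatorname{Re}\mathcal Z\ge\eta$ and $G$ is a rational matrix function bounded on $\operatorname{Re}z\ge\eta$, then
$$\|[G_{ik}(\mathcal Z)]\|\le\sup_{\operatorname{Re}z\ge\eta}\|G(z)\| .$$
The block matrix $F(\mathcal Z)$ inverts the operator in (3.3), so there is no growing mode. Applying the inequality to (5.3) gives the first two bounds in (5.1), and also $\|\mathcal Z\hat u\|\le|s|\|\hat f\|/\eta$. The third bound then follows from (5.2). ∎

Necessity is proved in Appendix B.

**Remark 5.2.** The theorem settles the choices discussed in [7]. Take $R_x=R_y=0$.

1. For $(\alpha_j,\beta_j)=(2,0)$, the value $\theta=1$ is necessary even at constant damping. It is sufficient for every damping profile.
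2. For the upwind penalties $(1,1)$, constant damping allows exactly $3-2\sqrt2\le\theta\le3+2\sqrt2$. This excludes $\theta=0$, in agreement with the experiments of [7]. Variable damping allows only $\theta=1$.
3. The pairs $(2,\beta_x)$ with $0<\beta_x\le8$ are dissipative, but none of them is admissible for terminating the layer, whatever the value of $\theta$.
4. The wall pair $(0,2)$ is admissible and needs no stabilizing term.

## 6. Summary and outlook

We have characterized the boundary procedures in (3.1) that are free of growing modes for all SBP operators. On the walls, dissipativity suffices provided the penalty is carried into the auxiliary equation with weight one. At the end of the layer, dual consistency is needed as well. In three dimensions, absorbing walls can make the continuous PML unstable.

The operators in the necessity proof are specially constructed and need not be banded. The exact stability region of a single classical operator, and the effect of time stepping, are not determined here.

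## Appendix A. Some useful lemmata

We use orthonormal coordinates. An SBP operator with both end weights equal to $\varpi$ is then $K+J/2$, where $K$ is an arbitrary real skew-symmetric matrix and $J=\varpi^{-1}\operatorname{diag}(-1,0,\dots,0,1)$.

**Lemma A.1.** *In each case below there is an SBP operator with equal end weights and a subspace $\mathcal U\times\mathcal V$ on which $\mathcal A(\alpha,\beta)$ acts as stated, for every $\alpha$.*

*(i) Given $\beta$, a real $n\times n$ matrix $C$ and $0\ne g\in\mathbb R^n$, it acts as*
$$\begin{pmatrix}\alpha p\,gg^T&-C^T+c\,gg^T\\ C&\beta q\,gg^T\end{pmatrix}.$$

*(ii) Given a real symmetric $L\ge0$, it acts as $\begin{pmatrix}0&-L^{1/2}\\ L^{1/2}&0\end{pmatrix}$. Here $\mathcal U$ and $\mathcal V$ are the vectors supported on two disjoint sets of interior nodes.*

*Proof.* For (i), rotate so that $g=|g|e_1$. Use two copies of $\mathbb R^n$, whose first coordinates are the end nodes, with $\varpi=|g|^{-2}$. Let $\mathcal U=\{(u,u)\}$ and $\mathcal V=\{(v,-v)\}$. Then $B$ preserves these spaces, $J$ interchanges them, and both act as $gg^T$. Define $D$ to be $C+\beta p\,gg^T$ from $\mathcal U$ to $\mathcal V$, and $(1-\beta p)gg^T-C^T$ from $\mathcal V$ to $\mathcal U$. Then $D+D^T=J$, as required.

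For (ii), take the displayed matrix as the interior block of $K$, and set the other entries of $K$ to zero. ∎

**Lemma A.2.** *Suppose (3.1) has a growing mode for operators with equal end weights. Then it has one for operators on uniform grids that are exact for polynomials of degree $r$. A constant damping can be kept constant.*

*Proof.* In each direction, insert interior nodes until there are $N$ in total. Extend $K$ by zero to a matrix $K_0$, and give the new $x$-nodes the damping $\max\sigma$. The matrix of (3.1) becomes a direct sum of blocks from a finite list independent of $N$, and one block is the original matrix. Its resolvent is therefore bounded, uniformly in $N$, on a small circle around the unstable eigenvalue. So any perturbation whose norm tends to zero retains an unstable eigenvalue for large $N$.

On the uniform grid in $[0,1]$ with step $h$, take weights $h(1+\pi_N(x_i))$. The polynomial $\pi_N$, of degree at most $2r$, is determined by requiring the quadrature to be exact to degree $2r$. The Gram matrices of this linear system converge, and Riemann sums have error $O(h)$, so $\pi_N=O(h)$. The weights are thus positive for large $N$, and they are symmetric by uniqueness. Dilate the interval so that the end weights equal $\varpi$. Its length is then comparable to $N$.

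Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $r$. Put $G=(\partial-J/2)\Pi$, where $\partial$ is exact differentiation. Exactness of the quadrature makes $\Pi G$ skew-symmetric. Hence
$$K=(I-\Pi)K_0(I-\Pi)+G-G^T-\Pi G$$
is skew-symmetric and satisfies $K\Pi=G$. This says that $K+J/2$ is exact to degree $r$. (Building SBP operators from a quadrature is standard [6].)

A polynomial of unit norm has values $O(N^{-1/2})$ and a derivative of norm $O(N^{-1})$. So $\|G\|+\|K_0\Pi\|=O(N^{-1/2})$, and $\|K-K_0\|\to0$. ∎

## Appendix B. Proof of necessity in Theorem 5.1

By Lemma A.2, we may use arbitrary SBP operators with equal end weights.

**Step 1: dissipativity.** Suppose a real pair is not dissipative. Lemma A.1(i), with $n=1$, $g=1$ and $C=c/2$, gives the matrix
$$\begin{pmatrix}\alpha p&c/2\\ c/2&\beta q\end{pmatrix},$$
which has a negative eigenvalue. If the pair is $(\alpha_x,\beta_x)$ or $(\alpha_y,\beta_y)$, take $\sigma=0$ and dilate the other direction, so that its operator tends to zero. Continuity of eigenvalues gives a growing mode.

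If the pair is $(\theta\alpha_y,\beta_y)$, divide the first equation of (3.2) by $S$ and the second by $s+\sigma$. As the constant $\sigma$ tends to infinity, the system tends to $(s+\mathcal A_y(\theta\alpha_y,\beta_y))\oplus I$, locally uniformly in $\operatorname{Re}s>0$. Hurwitz's theorem gives a growing mode.

**Step 2: dual consistency.** Assume dissipativity, and suppose that $c\ne0$ in the $x$-direction. Put $b_1=\alpha_xp_x\ge0$, $b_2=\beta_xq_x\ge0$ and $\sigma=1$. Use Lemma A.1(i) in $x$ with
$$g=e_1,\qquad C=\begin{pmatrix}c/2&t\\ c&0\end{pmatrix},\qquad t^2=(1+b_2)(b_1+c^2)-c^2/4>0 .$$
On $\mathcal U$, multiplication gives
$$Y_x\big|_{s=0}=\frac1{1+b_2}\begin{pmatrix}t^2&-ct/2\\ ct/2&t^2\end{pmatrix}.$$
So $Y_x$ has an eigenvalue $\lambda(s)$, holomorphic near $s=0$, with $\lambda(0)\notin\mathbb R$. Use Lemma A.1(ii) in $y$ with the scalar $L=k^2$, so that $Y_y=k^2/s$. Then (3.3) is singular when
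$$s\,\big(1+\lambda(s)/(1+s)\big)^{1/2}=\pm ik .$$
The left side vanishes at $s=0$ and has a nonreal derivative there. For small $k>0$, one of the two signs therefore gives a root with $\operatorname{Re}s>0$. This proves (a).

**Step 3: variable damping.** Suppose that no damping profile produces a growing mode, but $\alpha_y\ne0$ and $\varepsilon=\theta-1\ne0$. Conditions (X), (Y) and (Y$_\theta$) hold by part (a). If $p_y=0$, they force $\alpha_y=\theta\alpha_y=1$, which is impossible. Hence $\alpha_yp_y>0$.

*Reduction to a matrix pencil.* Let $V_0$ be an invertible real symmetric matrix with $\|V_0\|\le1$. Let $g\neq0$ be a real vector with $g^TV_0^{-1}g=0$. Apply Lemma A.1(i) in $y$, in one more dimension, with the vector $\tilde g=((\alpha_yp_y)^{-1/2}g,0)$. Choose $C$ such that
$$C^TC=(I+V_0)\oplus0,\qquad \tilde g^TC=0 .$$
This is achieved by following the square root of $(I+V_0)\oplus0$ with an orthogonal map that sends the last basis vector to $\tilde g/|\tilde g|$. Then $\hat w=-C\hat u/s$, and on the first summand $Y_y=\rho\,gg^T+(I+V_0)/s$.

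In $x$, apply Lemma A.1(ii), with arbitrary damping on the nodes of $\mathcal U$ and zero damping on those of $\mathcal V$. Then $Y_x=L/s$. Multiplying (3.3) by $s$, we find that
$$\mathcal T(s)=X\otimes\big(s^2+1+V_0+s\,gg^T\big)+s^{-1}X'\otimes\big(s^2+1+V_0+\theta s\,gg^T\big)+L\otimes I$$
is invertible for $\operatorname{Re}s>0$ whenever $X=I$, $X'\ge0$ is diagonal and $L\ge0$ is real.

By congruence, the same holds for all real symmetric $X>0$ and $X',L\ge0$. It also holds for complex Hermitian ones, because the real form of a Hermitian matrix $X$ is equivalent to $X\oplus\bar X$ by a fixed unitary.

Put $V=V_0+igg^T$ and $\Delta=i\varepsilon gg^T$. Then
$$\mathcal T(i)=(X-iX')\otimes V-iX'\otimes\Delta+L\otimes I .$$
The assumption on $g$ implies that $V$ is invertible and that $\Delta V^{-1}\Delta=0$.

*Freeing the coefficient of $\Delta$.* Take Hermitian matrices $H_1,H_2>0$ and $A,A'>H_1+H_2$, and put $F_k=H_k^{1/2}$. Use the positive definite matrices
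$$X=\begin{pmatrix}A&iF_1&iF_2\\-iF_1&I&0\\-iF_2&0&2I\end{pmatrix},\qquad X'=\begin{pmatrix}A'&F_1&F_2\\F_1&I&0\\F_2&0&I\end{pmatrix},$$
and replace $L$ by $L\oplus0\oplus0$ with $L>0$. Number the blocks $0,1,2$. For $k=1,2$, the blocks of $\mathcal T(i)$ are
$$\mathcal T_{0k}=-iF_k\otimes\Delta,\qquad \mathcal T_{k0}=-iF_k\otimes(2V+\Delta),\qquad \mathcal T_{kk}=I\otimes\big((k-i)V-i\Delta\big).$$
Since $\Delta V^{-1}\Delta=0$, the blocks $\mathcal T_{kk}$ are invertible, and the Schur complement is
$$\mathsf S\otimes V+L\otimes I+\mathsf N\otimes\Delta,\qquad \mathsf S=A-iA',\quad \mathsf N=-iA'+\frac{2H_1}{1-i}+\frac{2H_2}{2-i}. \tag{B.1}$$

The numbers $2/(1-i)$ and $2/(2-i)$ are linearly independent over $\mathbb R$. So $(A,A',H_1,H_2)\mapsto(\mathsf S,\mathsf N)$ is a real-linear bijection from Hermitian quadruples onto pairs of complex matrices. Its inverse is bounded independently of the matrix size.

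At $A=A'=I$ and $H_k=I/4$ we have $\mathsf S=(1-i)I$ and $\mathsf S^{-1}\mathsf N=\zeta I$, with $\zeta=(11-2i)/20$. Hence there is an absolute constant $\delta>0$ such that every pair with
$$\mathsf S^{-1}=\frac{I+W}{1-i},\qquad M:=\mathsf S^{-1}\mathsf N=\zeta I+F,\qquad\|W\|,\|F\|<\delta, \tag{B.2}$$
comes from an admissible quadruple.

*A bound forced by stability.* The eigenvalues of $Z=\mathsf S^{-1}L$ lie in the open upper half-plane, and those of $V$ lie in its closure. Since $\Delta$ has rank one, (B.1) shows that $\det\mathcal T(i)$ equals $\det(I+\varepsilon\,m(Z)M)$ times a nonzero factor independent of $M$. Here
$$m(\lambda)=ig^T(V+\lambda)^{-1}g=\frac{i\mu(\lambda)}{1+i\mu(\lambda)},\qquad\mu(\lambda)=g^T(V_0+\lambda)^{-1}g .$$

We claim that this determinant never vanishes in the range (B.2). If it did, replace $M$ by $\xi M$. The determinant becomes a polynomial in $\xi$ that equals one at $\xi=0$ and vanishes at $\xi=1$. So $\det\mathcal T(i)$ has nonzero winding number as $\xi$ traverses a small circle around $1$. The matrices $X,X'$ depend continuously on $\xi$, so the winding number of $\det\mathcal T(i+\eta)$ is the same for small $\eta>0$. Then $\mathcal T(i+\eta)$ is singular for some $\xi$ inside the circle, a contradiction.

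Taking $F=0$ shows that $\mathfrak f=\varepsilon m/(1+\varepsilon\zeta m)$ is holomorphic near the spectrum of $Z$. The claim also shows that $I+\mathfrak f(Z)F$ is invertible whenever $\|F\|<\delta$. Therefore $\|\mathfrak f(Z)\|\le1/\delta$.

Take $L$ diagonal with distinct entries, and write $L/(1-i)=\operatorname{diag}(\lambda_k)$. The matrix $\mathfrak f\big((I+W)\operatorname{diag}(\lambda_k)\big)$ is holomorphic in $W$ and bounded by $1/\delta$ for $\|W\|<\delta$. By Cauchy's estimate, its derivative at zero in a direction $W$ has norm at most $\delta^{-2}\|W\|$. The off-diagonal entries of that derivative are
$$W_{jk}\,\frac{\lambda_k}{\lambda_k-\lambda_j}\,\big(\mathfrak f(\lambda_k)-\mathfrak f(\lambda_j)\big). \tag{B.3}$$

*The contradiction.* Fix $n$ and let $0<t<1$. Let $V_0$ be diagonal with entries $\pm t^{4l}$, $1\le l\le n$, and let both corresponding entries of $g$ have square $t^{4l-1}$. Then $g^TV_0^{-1}g=0$. Take $L=\operatorname{diag}(t^{2k})_{k=1}^{2n}$. We have
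$$\mu(\lambda_k)=\sum_{l=1}^n\frac{2t^{4l-1}\lambda_k}{\lambda_k^2-t^{8l}} .$$
Since $\lambda_k^2$ is purely imaginary, the $l$th term has modulus comparable to $t^{|2k-4l|-1}$. As $t\to0$, it follows that $\mu(\lambda_k)\to0$ for odd $k$ and $\mu(\lambda_k)\to\infty$ for even $k$. So $\mathfrak f(\lambda_k)$ tends to $0$ for odd $k$, and to $\mathfrak f_*=\varepsilon/(1+\varepsilon\zeta)\ne0$ for even $k$. Also, $\lambda_k/(\lambda_k-\lambda_j)$ tends to $1$ if $k<j$ and to $0$ if $k>j$.

Restrict (B.3) to odd rows and even columns, and let $t\to0$. We conclude that taking the strictly lower triangular part of an $n\times n$ matrix increases its norm by a factor of at most $\delta^{-2}/|\mathfrak f_*|$, for every $n$.

This is false. The matrix with entries $1/(j-k)$ and zero diagonal has norm at most $\pi$, by Hilbert's inequality. Testing its lower triangular part on the constant vector shows that this part has norm at least $\log n-1$. This proves (b). ∎

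## Appendix C. Proof of Theorem 4.1

**Guided modes.** Let $\mathbf e_x$ be the axial unit vector and $\tau=\mathbf e_x\times n$ the tangent to $\partial\Omega$. Put $\mu=\kappa^2-s^2\ne0$. Suppose $e,h\in H^1(\Omega)$ solve $(\Delta+\mu)e=(\Delta+\mu)h=0$, and set
$$E_\perp=\mu^{-1}(s\,\mathbf e_x\times\nabla h-\kappa\nabla e),\qquad H_\perp=-\mu^{-1}(s\,\mathbf e_x\times\nabla e+\kappa\nabla h).$$
Let $\tilde x=\int_0^xS$. The field with axial components $e,h$ and transverse components $E_\perp,H_\perp$, multiplied by $e^{-\kappa\tilde x}$, solves (4.1). Condition (4.2) becomes
$$s\,\partial_n\binom eh=T\binom eh,\qquad T=\begin{pmatrix}\mu\gamma&-\kappa\partial_\tau\\ \kappa\partial_\tau&\mu/\gamma\end{pmatrix}. \tag{C.1}$$

The mirror image of this field, with $e$ and $H_\perp$ reversed and the factor $e^{\kappa\tilde x}$, is also a solution. The transverse electric field of their difference is proportional to $\sinh\kappa\tilde x$. So the end conditions hold if
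$$\kappa\ell(1+\bar\sigma/s)=i\pi j,\qquad j\in\mathbb Z. \tag{C.2}$$

**An instability criterion.** Take odd positive integers $m_1,m_2$, and put
$$k_1=m_1\pi/a,\qquad k_2=m_2\pi/b,\qquad \lambda=\kappa_0^2=k_1^2+k_2^2,\qquad \Phi=\sin k_1y\,\sin k_2z .$$
Assume $\sin\kappa_0(a+b)\ne0$. Then $\lambda+\partial_\tau^2$ is invertible on $\partial\Omega$, and we define
$$\Gamma=\oint\partial_n\Phi\;(\lambda+\partial_\tau^2)^{-1}\partial_n\Phi .$$
We claim that there are infinitely many growing modes if
$$\Gamma<-\frac{\gamma ab\lambda}{2\bar\sigma}. \tag{C.3}$$

At $(\kappa,\mu)=(\kappa_0,\lambda)$, Fourier series on $\partial\Omega$ show that $T:H^{1/2}\to H^{-1/2}$ is a symmetric isomorphism. The upper left entry of its inverse is $\gamma^{-1}(\lambda+\partial_\tau^2)^{-1}$.

By Green's formula, the Dirichlet-to-Neumann map of $\Delta+\mu$, acting on pairs, has the form $\Lambda_0(\mu)+GG^*/(\mu-\lambda)$, with $\Lambda_0$ holomorphic near $\lambda$. The columns of $G$ are the normal derivatives of an orthonormal basis of Dirichlet eigenfunctions for $\lambda$, placed in either component.

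Write $\mu=\lambda+\nu s$, and let $\kappa$ be the square root of $\mu+s^2$ near $\kappa_0$. For small $s\neq0$ and bounded $\nu\ne0$, equation (C.1) has a nonzero solution whenever $\nu$ is an eigenvalue of the finite matrix
$$\mathcal M(s,\nu)=G^*(T-s\Lambda_0)^{-1}G .$$
Indeed, an eigenvector $d$ gives the boundary values $(T-s\Lambda_0)^{-1}Gd$.

At $s=0$ the matrix $\mathcal M$ is Hermitian and independent of $\nu$. Since $\|\Phi\|^2=ab/4$, it has an eigenvalue $\nu_0\le4\Gamma/(\gamma ab)$. By (C.3), $\nu_0<-2\lambda/\bar\sigma$.

For large $j$, the implicit function theorem solves (C.2) for $s=s_j(\nu)=O(1/j)$, holomorphically for $\nu$ near $\nu_0$. By Hurwitz's theorem, $\det(\nu-\mathcal M(s_j(\nu),\nu))$ has zeros $\nu_j\to\nu_0$. Inserting $\kappa=\kappa_0+\nu s/(2\kappa_0)+O(s^2)$ in (C.2) and taking real parts gives
$$\operatorname{Re}\frac1{s_j(\nu_j)}\longrightarrow-\frac1{\bar\sigma}-\frac{\nu_0}{2\lambda}>0 .$$
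This proves the claim.

**Evaluation of $\Gamma$.** The function $-\partial_n\Phi$ equals $k_2\sin k_1y$ on the sides of length $a$, and $k_1\sin k_2z$ on the other two. On each side, $(\lambda+\partial_\tau^2)U=-\partial_n\Phi$ has the solution $k_2^{-1}\sin k_1y$ or $k_1^{-1}\sin k_2z$. This solution is continuous, but its derivative jumps by $\lambda/(k_1k_2)$ at each corner.

To remove the jumps, subtract $\lambda/\big(k_1k_2\kappa_0\sin\frac{\kappa_0(a+b)}2\big)$ times the continuous function that equals
$$\cos\tfrac{\kappa_0b}2\,\cos\kappa_0\big(y-\tfrac a2\big)\qquad\text{and}\qquad\cos\tfrac{\kappa_0a}2\,\cos\kappa_0\big(z-\tfrac b2\big)$$
on the respective sides. Integrating against $-\partial_n\Phi$ yields
$$\Gamma=a+b+\frac{4\kappa_0^3}{k_1^2k_2^2}\,\frac{\cos(\kappa_0a/2)\cos(\kappa_0b/2)}{\sin(\kappa_0(a+b)/2)} . \tag{C.4}$$

**Proof of (a).** By (C.3), it suffices to find one pair $m_1,m_2$ with $\Gamma<0$. Let $m_2\to\infty$ through odd integers such that $k_2a/2$ converges modulo $\pi$, say to $\psi$. For $t>0$, choose odd $m_1$, of order $\sqrt{m_2}$, such that $k_1^2b/(4k_2)\to t$. Then $\kappa_0-k_2\to2t/b$, and
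$$\Gamma\longrightarrow a+b+\frac bt\,\frac{\cos(\psi+at/b)\cos(\pi/2+t)}{\sin(\psi+\pi/2+(a+b)t/b)} .$$
The zeros of the last denominator are simple and have spacing $\pi b/(a+b)<\pi$. So one of them, $t_0>0$, satisfies $\sin t_0\ne0$. At $t_0$ the two cosines have equal, nonzero modulus. The limit therefore has a simple pole at $t_0$, and it is negative for $t$ close to $t_0$ on one side. For such $t$ and large $m_2$ we also have $\sin\kappa_0(a+b)\neq0$.

**Proof of (b).** Fix a compact interval of positive widths $a$. Take $m_1=1$ and $m_2$ large and odd. On this interval, $\kappa_0b/2$ lies strictly between $m_2\pi/2$ and $(m_2+1)\pi/2$, so its cosine is nonzero. Meanwhile $\kappa_0(a+b)/2$ has positive derivative in $a$ and increases by more than $2\pi$.

Thus (C.4) has a simple pole at an interior point of the interval. On one side of that point, $\sin\kappa_0(a+b)\ne0$ and (C.3) holds throughout an open subinterval. The union of all such subintervals is open and dense. ∎
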